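\documentclass[a4paper,11pt,DIV=12]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\setkomafont{sectioning}{\bfseries}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Wm}{W_{\mathrm{min}}}
\newcommand{\as}[1]{\langle #1\rangle}

\begin{document}

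\title{On sharp conditions for the existence of self-adjoint realizations of discrete (magnetic) Schrödinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The hypothesis of M.~Schmidt's existence theorem for discrete magnetic Schrödinger operators amounts to semi-boundedness for every magnetic field. We show that it suffices to vary the field at one vertex at a time, and that this weaker condition characterizes the existence of a realization whose form domain lies in the domain of the formal operator. We determine the graphs on which semi-boundedness alone implies closability, and those on which it implies the existence of a realization. Finally, we prove that semi-boundedness is not necessary, even without magnetic field, and that no Borel condition on the coefficients characterizes the existence of an arbitrary realization.
\end{abstract}

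\section{Introduction}

Edge weights $b$, vertex weights $\mu$, a magnetic field $\theta$ and a potential $V$ on a countable set $X$ determine the formal operator
$$\cM f(x)=\frac1{\mu(x)}\sum_{y\in X}b(x,y)\big(f(x)-e^{i\theta(x,y)}f(y)\big)+V(x)f(x).$$
Expressions of this type include graph Laplacians, Hodge Laplacians on simplicial complexes \cite{BK1} and, after a rescaling, all infinite Hermitian matrices. When vertices have infinitely many neighbors, $\cM$ may fail to map finitely supported functions into $\ell^2(X,\mu)$. Friedrichs' theorem is then unavailable, and it is not clear that $\cM$ describes any self-adjoint operator.

Following Schmidt \cite{Sch}, we call a semi-bounded self-adjoint restriction of $\cM$ a \emph{realization} if its form domain contains the finitely supported functions. Like him, we allow vector bundles, so that $e^{i\theta}$ becomes a connection $\Phi$ and $V$ an endomorphism $W$. One calls $W$ \emph{admissible} if the form of $\cM$ is bounded below on finitely supported sections. Building on \cite{KL,GKS,GMT}, Schmidt obtains a realization for admissible $W$ in three cases: under a finiteness condition (FC), for form small negative parts, and when the lowest spectral value $\Wm$ of $W$ is an admissible potential for the operator without magnetic field. The last case is his main existence theorem \cite[Theorem~3.8]{Sch}. We know of no more general criterion. In the recent paper \cite{BK2}, for instance, closability of the form is a standing assumption.

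Three questions remain.
\begin{enumerate}
\item How far can the hypothesis on $\Wm$ be weakened?
\item Is admissibility alone sufficient?
\item Is admissibility necessary? If not, what is the exact condition?
\end{enumerate}

Section~\ref{s:stable} treats the first question. Schmidt's hypothesis turns out to mean that $W$ is admissible for \emph{all} connections. We only ask for admissibility when $\Phi$ is changed on the edges at a \emph{single} vertex, and call this local stability. Theorem~\ref{t:main} shows that local stability gives the full conclusion of Schmidt's theorem. It also shows that local stability is necessary for a realization with form domain in the formal domain of $\cM$. The theorem contains the three known cases and is strictly stronger than their union. Its proof uses no domination of resolvents.

The answer to the second question is negative, and in Section~\ref{s:graph} we find the exact obstructions. Admissibility implies closability for all coefficients on a given graph if and only if the graph contains no subdivided infinite complete graph, see Theorem~\ref{t:closable}. For bundles of finite rank, it implies the existence of a realization if and only if no vertex lies on infinitely many otherwise disjoint cycles, see Theorem~\ref{t:windmill}.

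Section~\ref{s:wild} is concerned with the third question. On a class of graphs that includes suitably weighted trees, \emph{every} potential has a realization, see Theorem~\ref{t:wild}. From this we deduce that the operators with a realization do not form a Borel set, see Theorem~\ref{t:borel}. Hence no test built from countably many sums, limits and inequalities in the coefficients can be both necessary and sufficient.

Together these results answer Problems~1--4 of \cite{Sch}, which are all the problems posed there before those on uniqueness. Section~\ref{s:summary} gives the details, examples and further credits. Section~\ref{s:open} states what we leave open.

\section{Discrete (magnetic) Schrödinger operators -- the setup and basic properties}

We use the framework of \cite{Sch}, whose results are numbered as in the arXiv version. Inner products are linear in the second argument, and $\N=\{1,2,\ldots\}$.

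\subsection{Operators, forms and realizations}

Let $X\ne\emptyset$ be countable and $\mu:X\to(0,\infty)$. Let $b:X\times X\to[0,\infty)$ be symmetric with zero diagonal and $\deg(x):=\sum_yb(x,y)<\infty$. The \emph{underlying graph} has the edges $\{x,y\}$ with $b(x,y)>0$. A bundle $E=(E_x)_{x\in X}$ is a family of isomorphic nonzero complex Hilbert spaces. A connection $\Phi$ consists of unitaries $\Phi_{x,y}:E_y\to E_x$ with $\Phi_{y,x}=\Phi_{x,y}^{-1}$, and an endomorphism $W$ consists of bounded self-adjoint operators $W_x$ on $E_x$. We put $\Wm(x)=\min\sigma(W_x)$.

We write $\Gamma_c$ for the finitely supported sections, $\delta_{x,\xi}$ for the section with value $\xi$ at $x$ and $0$ elsewhere, and $\|\cdot\|$ for the norm of $\ell^2(X,\mu;E)$. For a section $f$ let
$$p_x(f)=\sum_{y\in X}b(x,y)|f(y)|.$$
On the \emph{formal domain} $\cF_E=\{f\mid p_x(f)<\infty\text{ for all }x\}$ we define
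$$\cM f(x)=\frac1{\mu(x)}\sum_{y\in X}b(x,y)\big(f(x)-\Phi_{x,y}f(y)\big)+W_xf(x).$$
For $\psi\in\Gamma_c$ we set $(\psi,f)=\sum_x\as{\psi(x),f(x)}\mu(x)$. Clearly,
\begin{equation}\label{e:cont}
|(\psi,\cM f)|\le C_\psi\Big(\|f\|+\sum_{x\in\operatorname{supp}\psi}p_x(f)\Big),\qquad f\in\cF_E\cap\ell^2(X,\mu;E).
\end{equation}
The form of $\cM$ on $\Gamma_c$ is
\begin{equation}\label{e:form}
\cQ^c_E(\psi,\varphi)=(\psi,\cM\varphi)=\sum_x\as{\psi(x),(\deg(x)+\mu(x)W_x)\varphi(x)}-\sum_{x,y}b(x,y)\as{\psi(x),\Phi_{x,y}\varphi(y)}.
\end{equation}
If it is bounded below, $W$ is \emph{admissible} for $\Phi$. If it is also closable, $Q^0_E$ denotes its closure and $M^0$ the associated self-adjoint operator. Condition (FC) means that $\sum_yb(x,y)^2/\mu(y)<\infty$ for all $x$. In the \emph{scalar case} $E_x=\mathbb C$, $\Phi_{x,y}=e^{i\theta(x,y)}$ and $W=V$. If moreover $\theta=0$, we write $\cH$ for $\cM$ and $\cA_\mu$ for the set of admissible potentials.

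\begin{definition}[Realization, {\cite[Definition~3.1]{Sch}}]
A \emph{realization} of $\cM$ is a lower semi-bounded self-adjoint operator $M$ on $\ell^2(X,\mu;E)$ such that its form domain contains $\Gamma_c$, $D(M)\subseteq\cF_E$, and $M=\cM$ on $D(M)$.
\end{definition}

Each realization is a restriction of $M^{\max}$, the operator that acts as $\cM$ on all square summable $f\in\cF_E$ for which $\cM f$ is square summable.

\begin{lemma}\label{l:test}
Let $\varphi\in\Gamma_c$ with $\cM\varphi\in\ell^2(X,\mu;E)$. Every realization $M$ satisfies $\varphi\in D(M)$ and $M\varphi=\cM\varphi$.
\end{lemma}
\begin{proof}
For $f\in D(M)\subseteq\cF_E$ Fubini's theorem gives $\as{\varphi,Mf}=\as{\cM\varphi,f}$. Now use $M=M^*$.
\end{proof}

For admissible $W$ we fix $\alpha$ such that $\|\varphi\|_Q^2:=\cQ^c_E(\varphi)+\alpha\|\varphi\|^2\ge\|\varphi\|^2$ on $\Gamma_c$. Let $(\cK,\as{\cdot,\cdot}_Q)$ be the completion of $\Gamma_c$ in this norm. The inclusion of $\Gamma_c$ extends to a bounded map $\iota:\cK\to\ell^2(X,\mu;E)$, and $\cQ^c_E$ is closable if and only if $\iota$ is injective.

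\begin{lemma}\label{l:basic}
Let $W$ be admissible and $\varphi,\psi\in\Gamma_c$.
\begin{enumerate}[(a)]
\item For finite $K\subseteq X$ we have $\|1_K\varphi\|_Q\le C_K\|\varphi\|$. Hence $p_x$ is $\|\cdot\|_Q$-bounded on $\Gamma_c$ if it is so on the sections that vanish on $K$.
\item If $\varphi(x)=0$, then $\as{\delta_{x,\xi},\varphi}_Q=-\sum_yb(x,y)\as{\xi,\Phi_{x,y}\varphi(y)}$ and
$$\Big|\sum_yb(x,y)\Phi_{x,y}\varphi(y)\Big|\le C_x\|\varphi\|_Q .$$
\item If the supports of $\varphi$ and $\psi$ are disjoint and not joined by an edge, then $\as{\psi,\varphi}_Q=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{e:form} we have $\|\delta_{x,\xi}\|_Q\le C_x|\xi|$. This gives the inequality in (a). The rest of (a) follows by writing $\varphi=1_K\varphi+1_{X\setminus K}\varphi$. The identities in (b) and (c) are read off from \eqref{e:form}, and the bound in (b) is the Cauchy--Schwarz inequality.
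\end{proof}

\subsection{Scalar operators as matrices}\label{ss:matrix}

The unitary $f\mapsto\sqrt\mu f$ from $\ell^2(X,\mu)$ to $\ell^2(X)$ turns a scalar $\cM$ into the Hermitian matrix
$$A(x,x)=\frac{\deg(x)}{\mu(x)}+V(x),\qquad A(x,y)=-\frac{b(x,y)e^{i\theta(x,y)}}{\sqrt{\mu(x)\mu(y)}}\quad(x\ne y).$$
For matrices we put $p_x(f)=\sum_y|A(x,y)||f(y)|$. The formal domain becomes the space $\cF_A$ on which all $p_x$ are finite, and we speak of the form and the realizations of $A$. Condition (FC) says that all rows are square summable.

Every Hermitian matrix on $X=\{x_1,x_2,\ldots\}$ arises in this way. Indeed, set
$$\sqrt{\mu(x_n)}=2^{-n}\big(1+\max_{k\le n}|A(x_k,x_n)|\big)^{-1}$$
and solve the formulas above for $b$, $\theta$ and $V$, with $\theta=0$ on non-edges. The choice of $\mu$ makes $\deg$ finite. The resulting coefficients are Borel functions of the entries of $A$, and $\theta=0$ if the off-diagonal entries are nonpositive.

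If $A'$ is the matrix of a bounded self-adjoint operator, its rows are square summable. Hence $\cF_{A+A'}\cap\ell^2(X)=\cF_A\cap\ell^2(X)$, and $M\mapsto M+A'$ is a bijection between the realizations of $A$ and those of $A+A'$. Semi-boundedness and closability are not affected either. In particular, \emph{we may add any set of edges to the underlying graph of a counterexample} by giving them nonzero square summable entries.

\section{Existence of realizations for locally stable endomorphisms}\label{s:stable}

\begin{definition}[Local stability]
A connection $\Phi'$ is a \emph{modification of $\Phi$ at $K\subseteq X$} if $\Phi'_{x,y}=\Phi_{x,y}$ for all $x,y\in X\setminus K$. We call $W$ \emph{locally stable} if for each $x\in X$ it is admissible for every modification of $\Phi$ at $\{x\}$.
\end{definition}

No uniformity of the lower bounds is required in this definition.

\begin{theorem}[Realization for locally stable endomorphisms]\label{t:main}
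The following assertions are equivalent.
\begin{enumerate}[(i)]
\item $W$ is locally stable.
\item $W$ is admissible, and for each $x\in X$ there is $C_x$ with $p_x(\varphi)\le C_x\|\varphi\|_Q$ for all $\varphi\in\Gamma_c$.
\item $\cQ^c_E$ is lower semi-bounded and closable, $M^0$ is a realization of $\cM$, and $D(Q^0_E)\subseteq\cF_E$.
\item $\cM$ has a realization whose form domain is contained in $\cF_E$.
\item Assertion (iii) holds for every modification of $\Phi$ at a finite set.
\end{enumerate}
The form of any realization as in (iv) extends $\cQ^c_E$.
\end{theorem}
\begin{proof}
(i) $\Rightarrow$ (ii): Since $\Phi$ is a modification of itself, $W$ is admissible. Suppose that the bound fails at $x$. By Lemma~\ref{l:basic}~(a) we can successively choose $\varphi_n\in\Gamma_c$ with pairwise disjoint supports not containing $x$, such that $p_x(\varphi_n)=1$ and $\|\varphi_n\|_Q\to0$. Fix a unit vector $\xi\in E_x$. As the supports are disjoint, there is a modification $\Phi'$ at $\{x\}$ with $\Phi'_{x,y}\varphi_n(y)=|\varphi_n(y)|\xi$ for all $n$ and $y$. Then
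$$\sum_yb(x,y)\Phi'_{x,y}\varphi_n(y)=\xi\qquad\text{for all }n.$$
The forms of $\Phi$ and $\Phi'$ agree on sections vanishing at $x$, so $\varphi_n\to0$ in the form norm of $\Phi'$ as well. This contradicts Lemma~\ref{l:basic}~(b) for $\Phi'$.

(ii) $\Rightarrow$ (iii): Let $\zeta\in\cK$ and $f=\iota\zeta$, and choose $\varphi_n\in\Gamma_c$ with $\varphi_n\to\zeta$ in $\cK$. By Fatou's lemma,
$$p_x(f-\varphi_n)\le\liminf_{k\to\infty}p_x(\varphi_k-\varphi_n)\le C_x\|\zeta-\varphi_n\|_Q\to0.$$
Thus $f\in\cF_E$, and \eqref{e:cont} gives
$$\as{\psi,\zeta}_Q=(\psi,\cM f)+\alpha\as{\psi,f},\qquad\psi\in\Gamma_c.$$
If $f=0$, then $\zeta$ is orthogonal to $\Gamma_c$ and hence zero. So $\cQ^c_E$ is closable, $D(Q^0_E)\subseteq\cF_E$, and $Q^0_E(\psi,f)=(\psi,\cM f)$ for $f\in D(Q^0_E)$. For $f\in D(M^0)$ this says $M^0f=\cM f$.

(iii) $\Rightarrow$ (iv): Take $M^0$.

(iv) $\Rightarrow$ (ii): Let $M$ be such a realization and $Q$ its form. On the Hilbert space $D(Q)$ the seminorm $p_x$ is finite and a supremum of continuous seminorms. By the uniform boundedness principle it is continuous. For $\psi\in\Gamma_c$ the functionals $Q(\psi,\cdot)$ and $(\psi,\cM\,\cdot)$ are therefore continuous on $D(Q)$, by \eqref{e:cont}. They agree on the dense subspace $D(M)$, hence on $D(Q)\supseteq\Gamma_c$. So $Q$ extends $\cQ^c_E$, and (ii) follows.

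(ii) $\Rightarrow$ (v): Let $\cQ'$ be the form of a modification at a finite set $K$. By \eqref{e:form} and (ii),
$$|\cQ'(\varphi)-\cQ^c_E(\varphi)|\le4\sum_{x\in K}|\varphi(x)|\,p_x(\varphi)\le\tfrac12\|\varphi\|_Q^2+C\|\varphi\|^2.$$
Hence $\cQ'(\varphi)+(\alpha+C)\|\varphi\|^2\ge\frac12\|\varphi\|_Q^2$. So the modification satisfies (ii), and therefore (iii).

(v) $\Rightarrow$ (i): This is immediate.
\end{proof}

The next proposition shows that Theorem~\ref{t:main} contains \cite[Theorem~3.8]{Sch}.

\begin{proposition}\label{p:all}
We have $\Wm\in\cA_\mu$ if and only if $W$ is admissible for every connection on $E$.
\end{proposition}
\begin{proof}
That $\Wm\in\cA_\mu$ implies admissibility for every connection is contained in \cite[Proposition~3.6]{Sch}. For the converse we note that the argument given there needs only one connection. Choose unit vectors $\eta(x)\in E_x$ with $\as{\eta(x),W_x\eta(x)}\le\Wm(x)+1$ and a connection with $\Phi_{x,y}\eta(y)=\eta(x)$ for all $x,y$. For finitely supported scalar $\varphi$, formula \eqref{e:form} gives $\cQ^c_E(\varphi\eta)\le(\varphi,\cH\varphi)+\|\varphi\|^2$, where $\cH$ has the potential $\Wm$. A lower bound for $\cQ^c_E$ therefore yields $\Wm\in\cA_\mu$.
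\end{proof}

\section{Admissible endomorphisms and the underlying graph}\label{s:graph}

In this section we fix a simple graph $\cG$ on $X$ and ask when admissibility suffices. An operator \emph{on $\cG$} is one with underlying graph $\cG$ and otherwise arbitrary coefficients. By $\cG-S$ we denote the graph with the vertices in $S$ removed.

\subsection{Closability}

A \emph{subdivided infinite complete graph} in $\cG$ consists of distinct vertices $x_1,x_2,\ldots$ and, for each $i<j$, a path from $x_i$ to $x_j$ whose inner vertices lie on none of the other paths.

\begin{theorem}[Graphs on which admissibility implies closability]\label{t:closable}
The following assertions are equivalent.
\begin{enumerate}[(i)]
\item $\cG$ contains no subdivided infinite complete graph.
\item For every operator on $\cG$ with admissible $W$, the form $\cQ^c_E$ is closable.
\item Assertion (ii) holds for scalar operators.
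\end{enumerate}
In particular, semi-bounded forms on planar graphs are closable.
\end{theorem}
\begin{proof}
(i) $\Rightarrow$ (ii): We assume $Z:=\ker\iota\ne\{0\}$ and construct a subdivided infinite complete graph. For finite $S\subseteq X$ let $\cK_S$ be the closure in $\cK$ of the sections in $\Gamma_c$ that vanish on $S$. If $\varphi_n\to\zeta\in Z$, then $1_S\varphi_n\to0$ in $\cK$ by Lemma~\ref{l:basic}~(a). Thus $Z\subseteq\cK_S$ for every finite $S$.

Call $U\subseteq X$ \emph{saturated} if, for some finite $S$, the set $U\setminus S$ is a union of components of $\cG-S$. Any larger finite set then works as well, so intersections of two saturated sets are saturated. By Lemma~\ref{l:basic}~(a) and (c), multiplication by $1_U$ extends to a bounded operator $P_U$ on $\cK$, which acts on $\cK_S$ as an orthogonal projection. Since $\iota P_U=1_U\iota$, it leaves $Z$ invariant. Hence the $P_U$ restrict to orthogonal projections on $Z$, and $P_UP_{U'}=P_{U\cap U'}$.

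Let $S_n\nearrow X$ be finite sets. Let $U_{x,n}$ be the union of the components of $\cG-S_n$ that contain a neighbor of $x$. These sets are saturated and decrease in $n$. So the projections $P_{U_{x,n}}|_Z$ decrease to an orthogonal projection $\Pi_x$ on $Z$, and the $\Pi_x$ commute. If $x\in S_n$ and $\varphi\in\Gamma_c$ vanishes on $S_n$, then $\as{\delta_{x,\xi},\varphi}_Q=\as{\delta_{x,\xi},1_{U_{x,n}}\varphi}_Q$ by Lemma~\ref{l:basic}~(b). Passing to limits, we obtain
\begin{equation}\label{e:pi}
\as{\delta_{x,\xi},\zeta}_Q=\as{\delta_{x,\xi},\Pi_x\zeta}_Q,\qquad\zeta\in Z.
\end{equation}

Let $0\ne\zeta\in Z$ and let $S$ be finite. Since $\zeta\in\cK_S$, it is not orthogonal to all $\delta_{x,\xi}$ with $x\notin S$. By \eqref{e:pi} there is $x\notin S$ with $\Pi_x\zeta\ne0$. Repeating this with $\Pi_x\zeta$ in place of $\zeta$, we find distinct vertices $x_1,x_2,\ldots$ with $\Pi_{x_k}\cdots\Pi_{x_1}\ne0$ for all $k$. In particular $\Pi_{x_i}\Pi_{x_j}\ne0$, which forces $U_{x_i,n}\cap U_{x_j,n}\ne\emptyset$ for all $n$. So any two of the $x_i$ are joined by a path whose inner vertices avoid a prescribed finite set.

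Now proceed greedily. In each step pick an $x_k$ that has not been used so far, and join it to the previously picked vertices by paths whose inner vertices have not been used so far. This produces a subdivided infinite complete graph.

(ii) $\Rightarrow$ (iii): This is a special case.

(iii) $\Rightarrow$ (i): Suppose that $\cG$ contains a subdivided infinite complete graph. For $i<j$ let $x_i=v_0,v_1,\ldots,v_L=x_j$ be the corresponding path, and let $s=2^{-j}/L$. For finitely supported $f$ put
$$g_0=sf(x_i),\qquad g_k=s^{-2}f(v_k)\quad(0<k<L),\qquad g_L=-s^{-1}f(x_j),$$
$$d_{ij}(f)=L\sum_{k=1}^L|g_k-g_{k-1}|^2-|g_0-g_L|^2.$$
Then $d_{ij}(f)\ge0$, with equality if $g_k$ is affine in $k$. Moreover, $d_{ij}(\delta_{x_i})\le Ls^2\le4^{-j}$. Hence
$$q(f)=\Big|\sum_if(x_i)\Big|^2+\sum_{i<j}d_{ij}(f)$$
is a finite nonnegative quadratic form on finitely supported functions. If $L\ge2$, the terms $2\operatorname{Re}\overline{f(x_i)}f(x_j)$ in the first sum and in $d_{ij}$ cancel. If $L=1$, then $d_{ij}=0$. So the underlying graph of the matrix of $q$ has exactly the edges of the paths.

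Let $f_N(x_i)=1/N$ for $i\le N$. On the paths with $i<j\le N$ choose $f_N$ such that $g_k$ is affine, and let $f_N=0$ elsewhere. At the inner vertices of these paths $|f_N|\le s/N$. With $c=\sum_{i<j}4^{-j}<\infty$ we obtain
$$\|f_N\|^2\le\frac1N+\frac c{N^2},\qquad\sum_{i<j}d_{ij}(f_N)\le\frac c{N^2},\qquad\sum_if_N(x_i)=1.$$
Thus $f_N\to0$ in $\ell^2(X)$ and $q(f_N-f_{N'})\to0$ as $N,N'\to\infty$, while $q(f_N)\to1$. So $q$ is not closable. Adding the remaining edges of $\cG$ as in Subsection~\ref{ss:matrix} contradicts (iii).
\end{proof}

\subsection{Realizations}

An \emph{infinite windmill} is a family of infinitely many cycles that share one vertex and are otherwise pairwise disjoint. Forests and locally finite graphs contain none.

\begin{theorem}[Graphs on which admissibility implies existence]\label{t:windmill}
The following assertions are equivalent.
\begin{enumerate}[(i)]
\item $\cG$ contains no infinite windmill.
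\item For every operator on $\cG$ with finite-dimensional fibers and admissible $W$, the endomorphism $W$ is locally stable. In particular, $M^0$ exists and is a realization.
\item Every scalar operator on $\cG$ with semi-bounded form has a realization.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) $\Rightarrow$ (ii): Fix $x$ and select otherwise disjoint cycles through $x$ for as long as possible. By (i) this stops after finitely many steps. Let $S$ consist of $x$ and the vertices of the selected cycles. Each component of $\cG-S$ contains at most one neighbor of $x$, since two neighbors would give a further cycle.

Let $\varphi\in\Gamma_c$ vanish on $S$ and let $e_1,\ldots,e_r$ be an orthonormal basis of $E_x$. For each $i$ we can multiply $\varphi$ on every component by a constant of modulus one such that the resulting section $\varphi_i$ satisfies $\as{e_i,\Phi_{x,y}\varphi_i(y)}=|\as{e_i,\Phi_{x,y}\varphi(y)}|$ for all neighbors $y$ of $x$. By Lemma~\ref{l:basic}~(c) we have $\|\varphi_i\|_Q=\|\varphi\|_Q$. Lemma~\ref{l:basic}~(b) gives
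$$p_x(\varphi)\le\sum_{i=1}^r\Big\langle e_i,\sum_yb(x,y)\Phi_{x,y}\varphi_i(y)\Big\rangle\le rC_x\|\varphi\|_Q.$$
In view of Lemma~\ref{l:basic}~(a), assertion (ii) of Theorem~\ref{t:main} holds.

(ii) $\Rightarrow$ (iii): This is a special case.

(iii) $\Rightarrow$ (i): Suppose that the cycles $o,y_{n,1},\ldots,y_{n,k_n},o$, where $n\in\N$ and $k_n\ge2$, form a windmill. Let $B$ be the real symmetric matrix with the form
\begin{equation}\label{e:windmill}
|f(o)|^2+\sum_{n}\Big(2\sqrt{k_n}\operatorname{Re}\overline{f(o)}\big(f(y_{n,1})-f(y_{n,k_n})\big)+2^nk_n^2\sum_{i=2}^{k_n}|f(y_{n,i})-f(y_{n,i-1})|^2\Big).
\end{equation}
Its underlying graph has exactly the edges of the windmill. By the Cauchy--Schwarz inequality the $n$-th summand is at least $-2^{-n}|f(o)|^2$, so the form is nonnegative.

Let $\varphi_n$ be $k_n^{-1/2}$ times the indicator function of $\{y_{n,1},\ldots,y_{n,k_n}\}$. These functions are orthonormal and satisfy $B\varphi_n=0$ and $p_o(\varphi_n)=2$. By Lemma~\ref{l:test} they lie in the kernel of any realization. This kernel is closed, so it contains $f=\sum_n\varphi_n/n$. But $p_o(f)=\infty$. Hence $B$ has no realization. Adding the remaining edges of $\cG$ contradicts (iii).
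\end{proof}

\begin{remark}
Finite-dimensional fibers are needed in (ii). Take the star with center $o$ and leaves $y_n$, where $b(o,y_n)=2^{-n}$, $\mu(o)=1$ and $\mu(y_n)=4^{-n}$. Let $E_x=\ell^2(\N)$ and $\Phi=\mathrm{Id}$, and let $P_n$ be the projection onto the $n$-th basis vector $e_n$. Choose $W$ such that $\deg/\mu+W$ equals $2$ at $o$ and $B_n=P_n+2^n(1-P_n)$ at $y_n$. Since $\sum_nB_n^{-1}\le2$, completing squares shows that the form is nonnegative. The sections $\varphi_n=2^n\delta_{y_n,e_n}$ are orthonormal, and the $\cM\varphi_n=\varphi_n-\delta_{o,e_n}$ are orthogonal and bounded. So the domain of any realization would contain $\sum_n\varphi_n/n$, which is not in $\cF_E$.
\end{remark}

\section{Realizations without admissibility}\label{s:wild}

From now on all operators are scalar, and we work with matrices. The realizations in this section are obtained by constructing their inverses.

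\begin{definition}[Green operator]
A bounded self-adjoint operator $G$ on $\ell^2(X)$ is a \emph{Green operator} of a Hermitian matrix $A$ if the following holds.
\begin{enumerate}
\item[(G1)] For all $g\in\ell^2(X)$ we have $Gg\in\cF_A$ and $AGg=g$.
\item[(G2)] For each $x$ there is $C_x>0$ with $|g(x)|^2\le C_x\as{g,Gg}$ for all $g\in\ell^2(X)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{l:green}
If $M$ is a realization of $A$ with $M+\alpha\ge1$, then $(M+\alpha)^{-1}$ is a Green operator of $A+\alpha$. Conversely, if $\alpha\in\R$ and $G$ is a Green operator of $A+\alpha$, then $G^{-1}-\alpha$ is a realization of $A$ that is bounded below by $-\alpha$.
\end{lemma}
\begin{proof}
A Green operator is nonnegative and injective, so $G^{-1}$ is self-adjoint and nonnegative, with form domain $G^{1/2}\ell^2(X)$. For any bounded, nonnegative and injective $G$, condition (G1) for $A+\alpha$ says that $G^{-1}$ is a restriction of $A+\alpha$. Condition (G2) says that each functional $G^{1/2}g\mapsto g(x)$ is bounded. By the Riesz representation theorem this means $\delta_x\in G^{1/2}\ell^2(X)$.
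\end{proof}

\subsection{Graphs on which the finiteness condition fails at every vertex}

\begin{theorem}[Realizations for arbitrary potentials]\label{t:wild}
Suppose that any two distinct vertices have only finitely many common neighbors and that $\sum_yb(x,y)^2/\mu(y)=\infty$ for every $x\in X$. Then, for all $\theta$ and $V$ and every $\lambda\in\R$, the operator $\cM$ has a realization $M\ge\lambda$.
\end{theorem}

The hypotheses hold, for example, on the tree $\N^{<\N}$ of finite sequences $s$ in $\N$ with $b(s,sn)=2^{-n}$, $\mu(sn)=4^{-n}$ and $\mu(\emptyset)=1$. The theorem follows by applying Lemma~\ref{l:green} and the next lemma to $A-\lambda$.

\begin{lemma}\label{l:wild}
Let $A$ be Hermitian. If no row of $A$ is square summable and the supports of any two distinct rows have finite intersection, then $A$ has a Green operator.
\end{lemma}
\begin{proof}
We identify $X$ with $\N$. Starting from a diagonal operator $G_0$, we correct the entries of $AG_0$ one at a time by small symmetric terms of rank at most two.

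\emph{The diagonal operator.} The sets $N_x=\{y\mid A(x,y)\ne0,\ A(x',y)=0\text{ for all }x'<x\}$ are pairwise disjoint, and $N_x$ contains all but finitely many points of the support of row $x$. Let
$$w(y)=\Big(1+\sum_{z\in N_x,\,z\le y}|A(x,z)|^2\Big)^{-1}\quad\text{for }y\in N_x,$$
and let $w=1$ outside these sets. The Abel--Dini theorem says that $\sum a_k/s_k=\infty$ and $\sum a_k/s_k^2<\infty$ whenever $a_k\ge0$ and $s_k=1+a_1+\dots+a_k\to\infty$. Hence, for all $x$,
\begin{equation}\label{e:dini}
\sum_{y\in N_x}|A(x,y)|^2w(y)=\infty,\qquad\sum_{y\in X}|A(x,y)|^2w(y)^2<\infty.
\end{equation}
Let $G_0$ be multiplication by $w$.

For finite nonempty $F\subseteq N_x$ put $\tau=\sum_{y\in F}|A(x,y)|^2w(y)$ and $u=\tau^{-1}1_Fw\,A(\cdot,x)$. We call $u$ a \emph{corrector at $x$}. It satisfies
$$Au(x)=p_x(u)=1,\qquad\|u\|\le\|w^{-1/2}u\|=\tau^{-1/2}.$$
By \eqref{e:dini} we can make $\tau$ arbitrarily large while $F$ avoids any given finite set. In particular, $F$ can avoid the supports of finitely many other rows.

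\emph{The recursion.} Let $(x_k,y_k)_{k\in\N}$ enumerate $X\times X$ without repetition. Given $G_{k-1}$, whose columns are finitely supported, set
$$c_k=\delta_{y_k}(x_k)-(AG_{k-1}\delta_{y_k})(x_k),\qquad G_kg=G_{k-1}g+c_kg(y_k)u_k+\overline{c_k}\as{u_k,g}\delta_{y_k}.$$
Here $u_k$ is a corrector at $x_k$, chosen such that the following holds for all $j\le k$.
\begin{enumerate}[(a)]
\item $u_k(y_j)=0$, and $p_{x_j}(u_k)=0$ if $x_j\ne x_k$.
\item $|c_k|\,\|w^{-1/2}u_k\|\,\big(w(y_k)^{-1/2}+|A(x_j,y_k)|\big)\le2^{-k-2}$.
\end{enumerate}
By (a), for $j\le k$ the $k$-th step changes the entry $(x_j,y_j)$ of $AG_{k-1}$ by $c_k\delta_{y_j}(y_k)Au_k(x_j)$. This is $c_k$ for $j=k$ and $0$ for $j<k$. Therefore
\begin{equation}\label{e:entries}
(AG_k\delta_{y_j})(x_j)=\delta_{y_j}(x_j),\qquad j\le k.
\end{equation}
The $G_k$ are self-adjoint, and (b) gives $|\as{g,(G_k-G_{k-1})g}|\le2^{-k-1}\as{g,G_0g}$. So they converge in norm to a self-adjoint operator $G$ with $\frac12G_0\le G\le\frac32G_0$. This proves (G2).

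\emph{Absolute convergence.} Fix $x$ and let $I=\{k\mid x_k=x\}$ and $k_0=\min I$. We claim that $\sum_{k\in I}|c_k|^2<\infty$. For $k\in I$ we have
$$(AG_{k-1}\delta_{y_k})(x)=A(x,y_k)w(y_k)+\sum_{j<k}c_j\delta_{y_k}(y_j)Au_j(x)+\sum_{j<k}\overline{c_j}A(x,y_j)\overline{u_j(y_k)}.$$
In the first sum the terms with $j\ge k_0$ vanish by (a), because $y_j=y_k$ implies $x_j\ne x$. As $k\mapsto y_k$ is injective on $I$, for all but finitely many $k\in I$ we obtain $|c_k|\le h(y_k)$, where
$$h=|A(x,\cdot)|\,w+\sum_{j\in\N}|c_j|\,|A(x,y_j)|\,|u_j|.$$
By \eqref{e:dini} and (b), $h\in\ell^2(X)$. This proves the claim.

For $k\ge k_0$, conditions (a) and (b) give
$$p_x\big((G_k-G_{k-1})g\big)\le1_I(k)|c_k||g(y_k)|+2^{-k}\|g\|.$$
The finitely many terms with $k<k_0$ are bounded by multiples of $\|g\|$, and so is $p_x(G_0g)$, by \eqref{e:dini}. Using the claim and the Cauchy--Schwarz inequality, we arrive at
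$$p_x(G_0g)+\sum_{k\in\N}p_x\big((G_k-G_{k-1})g\big)\le C_x\|g\|.$$
Hence $Gg\in\cF_A$, the functional $g\mapsto AGg(x)$ is bounded, and $AG_kg(x)\to AGg(x)$. Now \eqref{e:entries} yields $AGg=g$ for $g=\delta_y$, and by continuity for all $g$. This proves (G1).
\end{proof}

\begin{corollary}\label{c:wild}
Assume the hypotheses of Theorem~\ref{t:wild}.
\begin{enumerate}[(a)]
\item There is $V\notin\cA_\mu$ for which $\cH$ has a realization.
\item For all $\theta$ and $V$, some realization has a form that does not extend $\cQ^c_E$.
\item For all $\theta$ and $V$, the operator $M^{\max}$ is not closable.
\end{enumerate}
\end{corollary}
\begin{proof}
For (a) choose $V$ such that $\deg/\mu+V$ is not bounded below. For (b) take $\lambda>\cQ^c_E(\delta_x)/\mu(x)$ for some $x$. For (c) let $M_n\ge n$ be realizations and $g\ne0$. Then $M_n^{-1}g\to0$, while $M^{\max}M_n^{-1}g=g$.
\end{proof}

\subsection{There is no Borel criterion}

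Fix a countably infinite set $X$. We equip the set of all scalar coefficients $(b,\mu,\theta,V)$ with the product $\sigma$-algebra. Every condition formed from the coefficients by countably many algebraic operations, limits, inequalities and quantifiers over countable sets is Borel. Examples are (FC), admissibility and condition (ii) of Theorem~\ref{t:main}.

\begin{theorem}[Existence is not a Borel property]\label{t:borel}
No Borel condition on $(b,\mu,\theta,V)$ is equivalent to the existence of a realization. This remains true within each of the following two classes.
\begin{enumerate}[(a)]
\item Operators $\cH$ without magnetic field on forests.
\item Scalar operators whose form is nonnegative and closable.
\end{enumerate}
\end{theorem}

A \emph{tree on $\N$} is a nonempty set $T\subseteq\N^{<\N}$ that is closed under taking initial segments. It is \emph{ill-founded} if it contains all initial segments of some infinite sequence, and \emph{well-founded} otherwise. We use the classical fact that the ill-founded trees form a complete analytic, and hence non-Borel, subset of $\{0,1\}^{\N^{<\N}}$, see \cite[Theorem~27.1]{Kec}.

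Fix a map $\pi:\N\to\N$ that takes every value infinitely often. Applying it termwise, let $T'=\{s\mid\pi(s)\in T\}$. If $T$ is well-founded, so is $T'$. If $T$ is ill-founded, the preimage of an infinite branch is a tree $T''\subseteq T'$ in which every node has infinitely many children.

Let $B$ be a Hermitian matrix on a countable set $Y$. We attach a copy of $T'$ to each point of $Y$. More precisely, we identify $Y$ with $Y\times\{\emptyset\}\subseteq Y\times T'$, and we write $vn=(y,sn)$ for the children of $v=(y,s)$ in $Y\times T'$. The matrix $A_T$ on $Y\times T'$ equals $B+1$ on $Y\times Y$, and its other nonzero entries are
$$A_T(v,vn)=A_T(vn,v)=-1,\qquad A_T(vn,vn)=2^n+1.$$

\begin{lemma}\label{l:tree}
Suppose that $B$ has no realization and that the supports of any two distinct rows of $B$ have finite intersection. Then $A_T$ has a realization if and only if $T$ is ill-founded.
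\end{lemma}
\begin{proof}
For $\alpha\ge0$ there is a function $m$ on the vertices outside $Y$ with
\begin{equation}\label{e:m}
m(vn)=\Big(2^n+1+\alpha-\sum_jm(vnj)\Big)^{-1},\qquad0<m(vn)\le2^{-n}.
\end{equation}
Indeed, the right-hand side of the equation is monotone in $m$ and preserves the bounds $0\le m(vn)\le2^{-n}$. So iteration from $m=0$ increases to a solution. This solution is the same on all copies of $T'$.

\emph{Well-founded $T$.} Suppose that $A_T$ has a realization. Then $A_T+\alpha$ has a Green operator $G$ for some $\alpha\ge0$. Let $g\in\ell^2(Y)$, extended by zero, and let $f=Gg$. We claim that $f(vn)=m(vn)f(v)$ for every child $vn$. By well-founded induction we may assume this for the children of $vn$. Then
$$0=(A_T+\alpha)f(vn)=\Big(2^n+1+\alpha-\sum_jm(vnj)\Big)f(vn)-f(v),$$
which is the claim. On $Y$ we obtain $g=(B+1+\alpha-\sigma)(f|_Y)$, where $\sigma=\sum_nm(yn)$ does not depend on $y\in Y$. So the compression of $G$ to $\ell^2(Y)$ is a Green operator of $B+1+\alpha-\sigma$. By Lemma~\ref{l:green} this contradicts the assumption on $B$.

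\emph{Ill-founded $T$.} Take $\alpha=0$ in \eqref{e:m}. Let $X_1=Y\times T''$, and let $X_2$ be its complement in $Y\times T'$. Each $z\in X_2$ has a parent $z^-$, and all children of $z$ lie in $X_2$. Put $\sigma(v)=\sum_{n:\,vn\in X_2}m(vn)$. Let $A_1$ be the restriction of $A_T$ to $X_1\times X_1$ with $\sigma$ subtracted from the diagonal. Each row of $A_1$ has infinitely many entries $-1$. Since only trees were attached to $Y$, the supports of distinct rows still have finite intersection. By Lemma~\ref{l:wild}, $A_1$ has a Green operator $G_1$.

Define $Jf(z)=m(z)f(z^-)$ for $z\in X_2$ and $Jf=0$ on $X_1$. Then $\|J\|^2\le\sum_n4^{-n}<1$ and
$$J^*k(v)=\sum_{n:\,vn\in X_2}m(vn)k(vn).$$
Let $R=G_1\oplus m$ on $\ell^2(X_1)\oplus\ell^2(X_2)$, where $m$ acts by multiplication. We show that the bounded self-adjoint operator
$$G=(1-J)^{-1}R(1-J^*)^{-1}$$
is a Green operator of $A_T$.

Given $g$, put $k=(1-J^*)^{-1}g$ and $f=Gg$. The equation $f-Jf=Rk$ means
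$$f|_{X_1}=G_1(k|_{X_1}),\qquad f(z)=m(z)\big(f(z^-)+k(z)\big)\quad(z\in X_2).$$
Hence $\sum_{vn\in X_2}|f(vn)|\le|f(v)|+\|k\|$ for each $v$, so that $f\in\cF_{A_T}$. Moreover,
$$\sum_{n:\,vn\in X_2}f(vn)=\sigma(v)f(v)+J^*k(v).$$
For $v\in X_1$ this gives
$$A_Tf(v)=A_1(f|_{X_1})(v)-J^*k(v)=k(v)-J^*k(v)=g(v).$$
For $z\in X_2$ it gives, together with \eqref{e:m},
$$A_Tf(z)=\frac{f(z)}{m(z)}-f(z^-)-J^*k(z)=k(z)-J^*k(z)=g(z).$$
So (G1) holds. Finally, $\as{g,Gg}=\as{k,Rk}$. We have $|k(v)|^2\le C_v\as{k,Rk}$, and $|J^*k(v)|^2\le\as{k,Rk}$ by the Cauchy--Schwarz inequality. As $g=k-J^*k$, this proves (G2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:borel}]
For (a) let $Y=\N$ and $B=\operatorname{diag}(-1,-2,\ldots)$. By Lemma~\ref{l:test} it has no realization. The matrix $A_T$ has nonpositive off-diagonal entries, and its underlying graph is a forest.

For (b) let $B$ be the matrix of \eqref{e:windmill} with $k_n=2$, on the vertex set $Y$ of the windmill. It has no realization, and only one of its rows has infinite support. From $B\ge0$ and
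$$2|f(v)||f(vn)|\le2^{-n}|f(v)|^2+2^n|f(vn)|^2$$
we see that the form of $A_T$ is nonnegative. All cycles of its underlying graph are triangles, so it is closable by Theorem~\ref{t:closable}.

In both cases we extend $A_T$ by zero to the fixed set $Y\times\N^{<\N}$, which we identify with $X$. This does not affect the existence of a realization: a realization can be extended by the zero operator, and a Green operator can be compressed to a direct summand. The entries of $A_T$ depend continuously on $T$. By Subsection~\ref{ss:matrix} and Lemma~\ref{l:tree} we obtain a Borel map from trees to coefficients in the class (a), respectively (b), such that a realization exists precisely for the ill-founded trees. A Borel criterion would thus make the set of ill-founded trees Borel.
\end{proof}

\section{Summary and examples}\label{s:summary}

\begin{remark}[Existing literature]
\begin{enumerate}[(a)]
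\item The three existence results of \cite{Sch} are special cases of Theorem~\ref{t:main}. Under (FC) we have $p_x(\varphi)\le C_x\|\varphi\|$, so admissibility gives (ii). For form small negative parts, \cite[Proposition~3.7 and Lemma~2.4]{Sch} give (iii). If $\Wm\in\cA_\mu$, Proposition~\ref{p:all} gives (i). The first two cases go back to \cite{KL,GKS,GMT}. For scalar operators, closability in the third case was first proved in \cite{GKS}, and partial results on the action of $M^0$ are in \cite[Section~3]{KPP}.
\item Several ingredients are classical. The space $\ker\iota$ carries the singular part of a form in the sense of \cite{Sim}, and our non-closable form adapts the standard rank one example. The greedy construction of a subdivided infinite complete graph is a standard argument of infinite graph theory, see \cite[Chapter~8]{Die}. Solving infinitely many linear equations by successive small corrections is the idea behind Eidelheit's theorem \cite{Eid}. Formula \eqref{e:m} is the usual recursion for Green functions on trees.
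\end{enumerate}
\end{remark}

\begin{remark}[Problems 1--4 of \cite{Sch}]
\begin{enumerate}
\item The operator $M^{\max}$ need not be closed. By Corollary~\ref{c:wild}~(c) it can fail to be closable for the Laplacian on a tree.
\item Admissibility for all connections implies $\Wm\in\cA_\mu$, by Proposition~\ref{p:all}.
\item The form of a realization need not extend $\cQ^c_E$, and a realization of $\cH$ can exist for $V\notin\cA_\mu$, by Corollary~\ref{c:wild}. Both statements conjectured there become true for realizations with form domain in $\cF_E$, by Theorem~\ref{t:main}.
\item For admissible $W$ with $\Wm\notin\cA_\mu$ and without (FC), both alternatives occur. Example~\ref{x:strict} has a realization. The form \eqref{e:windmill} has none, although it is closable by Theorem~\ref{t:closable}.
\end{enumerate}
\end{remark}

The first example shows that Theorem~\ref{t:main} goes beyond the union of the known criteria.

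\begin{example}\label{x:strict}
On the disjoint union of the complete graphs $K_n$ with unit weights let $\theta=\pi$ and $V=-\deg$. This is the adjacency operator, which is bounded below by $-1$, cf.\ \cite{Gol} and \cite[Example~3.19]{Sch}. Add a disjoint star with $b(o,y_n)=2^{-n}$, $\mu(o)=1$, $\mu(y_n)=4^{-n}$ and $V=0$. The form is semi-bounded and there is no infinite windmill. So $V$ is locally stable and $M^0$ is a realization.

However, (FC) fails at $o$, and testing with $1_{K_n}$ shows $V\notin\cA_\mu$. For a unit vector on $K_n$ orthogonal to the constants, the negative part of $V$ contributes $n-1$, whereas the magnetic form without potential equals $n-2$. So the negative part is not form bounded with relative bound less than one.
\end{example}

The second example shows that the condition on the form domain cannot be dropped from Theorem~\ref{t:main}~(iii).

\begin{example}\label{x:limit}
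Take \eqref{e:windmill} with $k_n=2$ and add the potential $n$ at $y_{n,1}$ and $y_{n,2}$. In the coordinates $a_n^\pm=(f(y_{n,1})\pm f(y_{n,2}))/\sqrt2$ the form is the orthogonal sum of $\sum_nn|a_n^+|^2$ and a nonnegative form in $(f(o),a^-)$ on a star. By Theorem~\ref{t:windmill} the latter is closable, its operator acts by its matrix, and $a^-\in\ell^1$ on its form domain. For $f\in D(M^0)$ we also have $(na_n^+)\in\ell^2$, so that $a^+\in\ell^1$. Hence $M^0$ is a realization. But the form domain contains the function with $a_n^+=1/(n\log(n+1))$ and all other coordinates zero, and this function is not in the formal domain.
\end{example}

\section{Open problems}\label{s:open}

\begin{problem}
Let $\cQ^c_E$ be semi-bounded and closable. Does $D(M^0)\subseteq\cF_E$ imply that $M^0$ is a realization?
\end{problem}

Theorem~\ref{t:main} characterizes when $M^0$ is a realization for all modifications of the connection at finite sets. For one fixed connection, Example~\ref{x:limit} shows that local stability is not necessary, and we have no exact criterion in terms of the coefficients. Theorem~\ref{t:borel} concerns arbitrary realizations and does not exclude a Borel criterion for $M^0$.

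\begin{problem}
Is there a Borel criterion for the uniqueness of realizations of $\cH$ when $V=0$?
\end{problem}

The proof of Lemma~\ref{l:tree} suggests a negative answer, but it makes use of the freedom to choose the potential.

\begin{thebibliography}{99}

\bibitem{BK1} P.~Bartmann and M.~Keller. On Hodge Laplacians on general simplicial complexes. arXiv:2508.07761.

\bibitem{BK2} P.~Bartmann and M.~Keller. The heat equation and independence of the spectrum of the Hodge Laplacian on $\ell^p$. arXiv:2602.18597.

\bibitem{Die} R.~Diestel. \emph{Graph Theory}, 5th edition. Springer, 2017.

\bibitem{Eid} M.~Eidelheit. Zur Theorie der Systeme linearer Gleichungen. \emph{Studia Math.} 6 (1936), 139--148.

\bibitem{Gol} S.~Gol\'enia. Unboundedness of adjacency matrices of locally finite graphs. \emph{Lett. Math. Phys.} 93 (2010), 127--140.

\bibitem{GKS} B.~G\"uneysu, M.~Keller and M.~Schmidt. A Feynman--Kac--It\^o formula for magnetic Schr\"odinger operators on graphs. \emph{Probab. Theory Related Fields} 165 (2016), 365--399.

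\bibitem{GMT} B.~G\"uneysu, O.~Milatovic and F.~Truc. Generalized Schr\"odinger semigroups on infinite graphs. \emph{Potential Anal.} 41 (2014), 517--541.

\bibitem{Kec} A.~S.~Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{KL} M.~Keller and D.~Lenz. Dirichlet forms and stochastic completeness of graphs and subgraphs. \emph{J. Reine Angew. Math.} 666 (2012), 189--223.

\bibitem{KPP} M.~Keller, Y.~Pinchover and F.~Pogorzelski. Criticality theory for Schr\"odinger operators on graphs. \emph{J. Spectr. Theory} 10 (2020), 73--114. arXiv:1708.09664.

\bibitem{Sch} M.~Schmidt. On the existence and uniqueness of self-adjoint realizations of discrete (magnetic) Schr\"odinger operators. In \emph{Analysis and Geometry on Graphs and Manifolds}, London Math. Soc. Lecture Note Ser. 461, Cambridge University Press, 2020, 250--327. arXiv:1805.08446.

\bibitem{Sim} B.~Simon. A canonical decomposition for quadratic forms with applications to monotone convergence theorems. \emph{J. Funct. Anal.} 28 (1978), 377--385.

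\end{thebibliography}

\end{document}
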